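\documentclass[fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ea}{\mathcal{E}_{\alpha}}
\newcommand{\Ga}{G_{\alpha}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tP}{\tilde{\mathbf{P}}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of stopping time convergence for many small random holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Baxter and Nielsen Hernandez, which
states that the entrance times of many small independent holes converge
stably to a randomized time with a given stopping rate. The process is
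associated with a quasi-regular Dirichlet form, which need not be symmetric.
The proof consists of an optional stopping inequality and two energy estimates
for a minimum of potentials. Compactness of stopping times, the Doob--Meyer
decomposition and continuity of martingales are not used. As a result the
theorem also holds for processes with jumps, and for holes which are not
confined to a compact set.

Mathematics classification numbers 60J45, 31C25, 60K37
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process, and suppose that a set $\Lambda(n)$, made up of
many small holes, is removed from its state space. If $\tau_n$ is the entrance
time of $\Lambda(n)$, then
\[
u_n(x)=\bE_x\Big[\int_0^{\tau_n}e^{-\alpha t}f(X_t)\,dt\Big]
\]
solves a Dirichlet problem with source $f$ and value zero on the holes. When
the capacity of the holes is spread out according to a limiting measure
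$\eta$, one expects $u_n$ to approach
\[
u(x)=\bE_x\Big[\int_0^{\infty}e^{-\alpha t-A_t}f(X_t)\,dt\Big],
\]
where $A$ is the additive functional of $\eta$. For the Laplacian, results of
this kind can be found in \cite{kac}, \cite{RT}, \cite{PV} and \cite{CM}.
Later analytical work on random holes in Euclidean space includes \cite{sato}
and, for nonlocal energies, \cite{CafM} and \cite{DFZ}. The method of taking
limits of the times $\tau_n$ themselves comes from \cite{BCJ} and \cite{BJ}.

Baxter and Nielsen Hernandez (Theorem~2.1 of \cite{BN}) proved stable
convergence of these times for diffusions associated with quasi-regular
Dirichlet forms, under conditions on the averaged equilibrium measures of the
holes. We know of no other proof in that generality. The purpose of this paper
is to give a simpler one, which also needs fewer hypotheses.

The theorem is stated in Section~\ref{main}, where the two proofs are
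compared. It is proved in Sections~\ref{stable}--\ref{proof}, and an example
with jumps follows in Section~\ref{example}. No result of \cite{BN} is used.
The standard facts about Dirichlet forms on which we rely are listed as
(D1)--(D6) in Section~\ref{forms}.

\section{Main results}\label{main}

\subsection{The process}

Let $E$ be a metrizable Lusin space with a $\sigma$-finite Borel measure $m$.
Let $(\cE,D(\cE))$ be a quasi-regular Dirichlet form on $L^2(m)$, in the sense
of \cite{MR}. Neither symmetry nor the local property is assumed. Let $X$ be a
Hunt process properly associated with $\cE$, with sample space $\Omega$,
natural filtration $(\cF_t)$, $\cF=\cF_\infty$, resolvent $R_\beta$ and
lifetime $\zeta$. Functions on $E$ are extended by zero to the cemetery point.
The entrance and hitting times of a set $\Lambda$ are
$D_\Lambda=\inf\{t\ge0:X_t\in\Lambda\}$ and
$T_\Lambda=\inf\{t>0:X_t\in\Lambda\}$.

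Fix $\alpha\in(0,\infty)$. We write $(\cdot,\cdot)$ and $\norm{\cdot}_2$ for
the inner product and norm of $L^2(m)$, and put
\[
\Ea(f,g)=\cE(f,g)+\alpha(f,g),\qquad \norm{f}=\Ea(f,f)^{1/2}.
\]
With this norm $D(\cE)$ is a Hilbert space, and the sector condition provides
a constant $K$ with $|\Ea(f,g)|\le K\norm f\,\norm g$. Elements of $D(\cE)$
are always represented by quasi-continuous Borel versions, and ``q.e.'' means
outside an $\cE$-exceptional set.

A finite measure is \emph{smooth} if it vanishes on exceptional sets. A
$\sigma$-finite measure $\nu$ has \emph{finite energy} if it vanishes on
exceptional sets and $f\mapsto\int f\,d\nu$ is a bounded functional on
$D(\cE)$. Its potential $\Ga\nu\in D(\cE)$ is then determined by
\begin{equation}\label{potential}
\Ea(\Ga\nu,f)=\int f\,d\nu,\qquad f\in D(\cE).
\end{equation}
Likewise $\Ea(\Ga g,f)=(g,f)$ for $g\in L^2(m)$. The \emph{equilibrium
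measure} of a compact set $\Lambda$, when it exists, is the measure $\gamma$
of finite energy carried by $\Lambda$ for which $\Ga\gamma=1$ q.e.\ on
$\Lambda$. By \eqref{potential}, $\norm{\Ga\gamma}^2=\gamma(E)$.

\subsection{Stable convergence}

Let $\pi$ be a smooth probability measure and let $\lambda$ be Lebesgue
measure on $(0,1)$. A randomized time is a measurable map from
$\Omega\times(0,1)$ to $[0,\infty]$; ordinary times are those which ignore the
second coordinate. A sequence of randomized times converges
\emph{$\bP_\pi$-stably} (\cite{renyi}, \cite{BC}) to a randomized time if it
converges to that time in distribution on $[0,\infty]$ under
$\bP_\pi(\,\cdot\mid\Gamma)\times\lambda$, for every $\Gamma\in\cF$ of
positive probability. Times are identified when these distributions all agree.
Since $\cF$ is countably generated up to null sets, the resulting topology is
metrizable.

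Let $\eta$ have finite energy, and let $A$ be the positive continuous additive
functional with Revuz measure $\eta$. The randomized stopping time with
\emph{rate measure} $\eta$ is
$\tau(\omega,r)=\inf\{t:e^{-A_t(\omega)}\le1-r\}$. Given the path, each of the
events $\{\tau>t\}$ and $\{\tau\ge t\}$ has probability $e^{-A_t}$. We compare
an ordinary stopping time $\sigma$ with $\tau$ by means of the numbers
\begin{equation}\label{phi}
\Phi(\sigma)=\Phi_{\pi,\Gamma,t}(\sigma)
=\bE_\pi\big[\one_\Gamma\big(e^{-A_t}-\one_{\{\sigma\ge t\}}\big)\big],
\qquad \Gamma\in\cF,\ t\in(0,\infty).
\end{equation}

\subsection{The theorem for random holes}

For each $n$ let $\Lambda_j(n)$, $j=1,\dots,\kappa_n$, be pairwise independent
random compact subsets of $E$, having equilibrium measures $\gamma^n_j$. They
need not have the same law, and they may be nonrandom. Probability and
expectation for the holes are written $\tP$ and $\tE$. Put
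\[
\Lambda(n)=\bigcup_j\Lambda_j(n),\qquad \gamma^n=\sum_j\gamma^n_j,\qquad
\bar\gamma^n_j=\tE\,\gamma^n_j,\qquad \bar\gamma^n=\sum_j\bar\gamma^n_j .
\]
We keep the measurability conventions of \cite{BN}: $\gamma^n_j(B)$ depends
measurably on $\Lambda_j(n)$ for each Borel set $B$, and $D_{\Lambda(n)}$ and
$T_{\Lambda(n)}$ depend measurably on the holes, for the stable topology. As
in \cite{BN}, we assume that there are constants $\chi_n$ such that
\begin{equation}\label{small}
\gamma^n_j(E)\le\chi_n\ \text{ for all } j,\qquad \chi_n\to0,\qquad
\sup_n\bar\gamma^n(E)<\infty .
\end{equation}

\begin{theorem}\label{mainthm}
Assume \eqref{small} and
\begin{equation}\label{ac}
R_\alpha(x,\cdot)\ll m\quad\text{for $m$-a.e.\ }x .
\end{equation}
Let $\eta$ be a finite measure of finite energy for which
$\Ga\bar\gamma^n\to\Ga\eta$ weakly in $D(\cE)$, and
\begin{equation}\label{pv}
\limsup_{n\to\infty}I_n\le\int\Ga\eta\,d\eta,\qquad\text{where }
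I_n=\sum_{i\ne j}\int\Ga\bar\gamma^n_j\,d\bar\gamma^n_i .
\end{equation}
Let $\tau$ have rate measure $\eta$, and let $\tau_n$ be $D_{\Lambda(n)}$ or
$T_{\Lambda(n)}$. Then for every smooth probability measure $\pi$, both
$\tau_n\to\tau$ and $\tau_n\wedge\zeta\to\tau\wedge\zeta$ hold
$\bP_\pi$-stably, in $\tP$-probability.
\end{theorem}

This contains Theorem~2.1 of \cite{BN}. There the form is local and the holes
are mutually independent, and $\tau_n\to\tau$ is obtained when one compact set
contains all the holes.

Condition \eqref{pv} goes back to \cite{PV}. If it is omitted, our proof still
gives
\begin{equation}\label{onesided}
\tE\big[\Phi_{\pi,\Gamma,t}(\tau_n)^+\big]\to0
\end{equation}
for all $\pi,\Gamma,t$. Thus in the limit a path survives with probability at
least $e^{-A_t}$. This is the one-sided bound on survival functions found in
the proof of Theorem~4.2 of \cite{BN}.

\subsection{Relation to earlier arguments}

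Both proofs study the function $w_n=\Ga\gamma^n-\Ga\eta$. The plan of showing
that $w_n$ is near $1$ on the holes and near $0$ at typical points, and then
applying optional stopping, is taken from \cite{BN}, which builds on
\cite{BCJ} and \cite{BJ}. In analytical language, $1-w_n$ plays the part of
the oscillating test function of \cite{CM}. We shorten both halves of this
plan.

In the probabilistic half, \cite{BN} extracts a limit of $\tau_n$ by
compactness. The limit is identified using a Doob--Meyer decomposition,
localization along a nest, and a separate theorem that martingales of $X$ are
continuous before $\zeta$. Here $\Phi(\tau_n)$ is estimated directly
(Theorem~\ref{criterion}). The auxiliary process used for this is familiar
from hazard rate calculations, as in \cite{DSS}, and the estimate is in the
spirit of compensator criteria for Poisson convergence \cite{brown}.

In the analytic half, \cite{BN} uses a variance bound for the mutual energy of
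the holes, almost sure subsequences, the domination principle and three
correcting measures. We retain two devices from Lemma~5.2 of that paper:
leaving out one hole at a time, and truncating the resolvent density. The rest
is replaced by the observation that
\[
s_n=\Ga\eta\wedge\min_j\Ga(\gamma^n-\gamma^n_j)
\]
is excessive. Two classical inequalities, one for comparable potentials and
one for truncation, then bound all the errors in energy norm
(Lemmas~\ref{lower} and~\ref{upper}).

\section{A test for stable convergence}\label{stable}

\begin{lemma}\label{test}
Let $\pi$ be a smooth probability measure. Suppose that
$\Phi_{\pi,\Gamma,t}(\tau_n)\to0$ in $\tP$-probability for all $\Gamma\in\cF$
and $t>0$. Then $\tau_n\to\tau$ and $\tau_n\wedge\zeta\to\tau\wedge\zeta$,
$\bP_\pi$-stably, in $\tP$-probability.
\end{lemma}

\begin{proof}
Choose a countable family of events which is dense in $\cF$ for the distance
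$\bP_\pi(\Gamma\triangle\Gamma')$. Every subsequence has a further subsequence
along which, $\tP$-almost surely, $\Phi_{\pi,\Gamma,t}(\tau_n)\to0$ for all
$\Gamma$ in this family and all rational $t>0$. Fix such a realization of the
holes. Since
$|\Phi_{\pi,\Gamma,t}-\Phi_{\pi,\Gamma',t}|\le\bP_\pi(\Gamma\triangle\Gamma')$,
the limit holds for all $\Gamma\in\cF$. Thus the conditional probabilities of
$\{\tau_n\ge t\}$ given $\Gamma$ converge to those of $\{\tau\ge t\}$ for a
dense set of $t$, and this gives convergence in distribution on $[0,\infty]$.
Replacing $\Gamma$ by $\Gamma\cap\{\zeta\ge t\}$ gives the same for
$\tau_n\wedge\zeta$ and $\tau\wedge\zeta$. The first subsequence was
arbitrary, so convergence in probability follows.
\end{proof}

\section{A convergence criterion}\label{crit}

The holes are not random in this section. Fix a measure $\eta$ of finite
energy with additive functional $A$, a probability measure $\pi$ of finite
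energy, an event $\Gamma$ and a time $t>0$. The filtration is completed under
$\bP_\pi$. For a stopping time $S$ define a measure on $E$ by
\[
\pi_S(B)=\bE_\pi\big[e^{-\alpha S}\one_B(X_S)\big],
\]
with $e^{-\infty}=0$. We use two standard facts, proved in
Lemma~\ref{stopped}. First, if $\nu$ has finite energy and additive functional
$A^\nu$, then $\int_0^\infty e^{-\alpha s}dA^\nu_s$ is integrable and
\begin{equation}\label{markov}
e^{-\alpha S}\Ga\nu(X_S)
=\bE_\pi\Big[\int_S^\infty e^{-\alpha s}\,dA^\nu_s\Bigm|\cF_S\Big].
\end{equation}
Second, $\pi_S$ has finite energy, and there is a constant $C_\pi$, the same
for all $S$, with
\begin{equation}\label{uniform}
\int|f|\,d\pi_S\le C_\pi\norm f,\qquad f\in D(\cE).
\end{equation}

\begin{theorem}\label{criterion}
For each $\varepsilon>0$ there is a measure $\mu$ of finite energy with the
following property. Let $\Lambda$ be any compact set, let $\sigma$ be
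$D_\Lambda$ or $T_\Lambda$, let $\gamma$ be any measure of finite energy
carried by $\Lambda$, and put $w=\Ga\gamma-\Ga\eta$. Then, for either sign,
\begin{equation}\label{estimate}
\Phi(\sigma)^{\pm}\le\varepsilon+\int|w|\,d\mu
+e^{\alpha t}\int_\Lambda(1-w)^{\pm}\,d\pi_\sigma .
\end{equation}
\end{theorem}

The point is that $\mu$ does not depend on $\Lambda$ or $\gamma$. We need one
lemma. For a bounded process $Y$ and a stopping time $\sigma$, write
\[
\Delta_\sigma(Y)=\bE_\pi\Big[e^{-\alpha\sigma}Y_\sigma
-\int_0^\sigma e^{-\alpha s}Y_s\,dA_s\Big].
\]

\begin{lemma}\label{step}
For each $\varepsilon>0$ there are stopping times $S_0,\dots,S_N$ and
$\cF_{S_k}$-measurable variables $Z_k$ with $|Z_k|\le e^{\alpha t}$, such that
the process $Y_s=\sum_{k=0}^NZ_k\one_{\{S_k\le s\}}$ satisfies
$0\le Y\le e^{\alpha t}$ and
\[
|\Phi(\sigma)-\Delta_\sigma(Y)|\le\varepsilon
\quad\text{for every stopping time }\sigma .
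\]
\end{lemma}

\begin{proof}
Let $\xi=\one_\Gamma e^{-A_t}$, and let $M_s$ be the c\`adl\`ag version of
$\bE_\pi[\xi\mid\cF_s]$. Since $A$ is continuous,
$\int_0^{\sigma\wedge t}e^{A_s}dA_s=e^{A_{\sigma\wedge t}}-1$, and so
\[
\one_\Gamma\big(e^{-A_t}-\one_{\{\sigma\ge t\}}\big)
=\xi e^{A_\sigma}\one_{\{\sigma<t\}}-\int_0^{\sigma\wedge t}\xi e^{A_s}\,dA_s .
\]
Both terms on the right lie in $[0,1]$. In taking expectations we may replace
$\xi$ by $M_\sigma$ in the first term, by optional stopping, and by $M_s$ in
the second, by optional projection (VI.57 of \cite{DM}). Hence
\[
\Phi(\sigma)=\Delta_\sigma(V),\qquad\text{where }
V_s=e^{\alpha s+A_s}M_s\one_{\{s<t\}} .
\]
The process $V$ is adapted and c\`adl\`ag. Also $0\le V\le e^{\alpha t}$,
because $M_s\le e^{-A_s}$ for $s\le t$.

Let $\delta>0$, $S_0=0$ and $S_{k+1}=\inf\{s>S_k:|V_s-V_{S_k}|>\delta\}$, with
$V_\infty=0$. These stopping times increase to $\infty$, since $V$ is
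c\`adl\`ag. Put
\[
Y_s=\sum_{k<N}V_{S_k}\one_{\{S_k\le s<S_{k+1}\}} .
\]
This has the required form, with $Z_0=V_0$, $Z_k=V_{S_k}-V_{S_{k-1}}$ for
$0<k<N$, and $Z_N=-V_{S_{N-1}}$. For all $s$ we have
$|V_s-Y_s|\le\delta+e^{\alpha t}\one_{\{S_N<t\}}$. Therefore
\[
|\Delta_\sigma(V-Y)|\le
\bE_\pi\Big[\big(\delta+e^{\alpha t}\one_{\{S_N<t\}}\big)
\Big(1+\int_0^\infty e^{-\alpha s}\,dA_s\Big)\Big].
\]
The right side does not involve $\sigma$. It is at most $\varepsilon$ if we
take $\delta$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Take $Y$ from Lemma~\ref{step}, and let
$\mu=e^{\alpha t}\sum_{k=0}^N\pi_{S_k}$.

The path is outside $\Lambda$ during $(0,\sigma)$, so $A^\gamma$ does not
increase on that interval, by (D5). The variable
$H_k=Z_k\one_{\{S_k\le\sigma\}}$ is measurable for both $\cF_{S_k}$ and
$\cF_\sigma$. Apply \eqref{markov} to $\gamma$ and $\eta$, at the times $S_k$
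and $\sigma$, multiply by $H_k$ and subtract. This gives
\[
\bE_\pi\Big[H_k\Big(e^{-\alpha\sigma}w(X_\sigma)
-\int_{S_k}^\sigma e^{-\alpha s}\,dA_s\Big)\Big]
=\bE_\pi\big[H_ke^{-\alpha S_k}w(X_{S_k})\big].
\]
Summing over $k$, we find
\[
\Delta_\sigma(Y)=\sum_{k=0}^N\bE_\pi\big[H_ke^{-\alpha S_k}w(X_{S_k})\big]
+\bE_\pi\big[e^{-\alpha\sigma}Y_\sigma\big(1-w(X_\sigma)\big)\big].
\]
The sum is at most $\int|w|\,d\mu$ in absolute value. In the last term
$0\le Y_\sigma\le e^{\alpha t}$, and $X_\sigma\in\Lambda$ on
$\{\sigma<\infty\}$ by right continuity. Together with Lemma~\ref{step} this
proves \eqref{estimate}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

Assume the hypotheses of Theorem~\ref{mainthm}, except that \eqref{pv} is used
only where it is mentioned. Suppressing $n$ in $h_j$, write
\[
h_j=\Ga\gamma^n_j,\qquad v_n=\sum_jh_j,\qquad
\bar v_n=\Ga\bar\gamma^n,\qquad v=\Ga\eta .
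\]
Define
\[
s_n=v\wedge\min_j(v_n-h_j),\qquad r_n=v-s_n,\qquad
p_n=v_n-s_n,\qquad q_n=(p_n-1)^+ .
\]
By (D2) and (D3) these are nonnegative elements of $D(\cE)$, and $s_n$ is
excessive. Since $p_n\ge h_j$ for each $j$, we have $q_n=p_n-1$ q.e.\ on
$\Lambda(n)$. Hence $w_n=v_n-v=p_n-r_n$ satisfies
\begin{equation}\label{wn}
|w_n|\le w_n+2r_n\ \text{ q.e.\ on }E,\qquad
1-w_n=r_n-q_n\ \text{ q.e.\ on }\Lambda(n).
\end{equation}
In view of Theorem~\ref{criterion}, our task is to show that $r_n$ and $q_n$
are small.

All of these functions are random elements of $D(\cE)$. Indeed, by (D1) the
Borel sets of $D(\cE)$ are generated by the functionals $\Ea(\cdot,f)$,
$f\in D(\cE)$, and also by the functionals $(g,\cdot)$, $g\in L^2(m)$. The
first description and \eqref{potential} show that $h_j$ depends measurably on
$\Lambda_j(n)$. The second shows that lattice operations, being continuous in
$L^2(m)$, preserve measurability. Since $\norm{h_j}^2\le\chi_n$, the Bochner
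integral $\tE h_j$ exists. By \eqref{potential}, $\bar\gamma^n_j$ has finite
energy and $\tE h_j=\Ga\bar\gamma^n_j$. Pairwise independence now gives
\begin{equation}\label{moments}
\tE\sum_{i\ne j}\Ea(h_i,h_j)=I_n,\qquad
\tE\norm{v_n}^2=\bar\gamma^n(E)+I_n .
\end{equation}

\begin{lemma}\label{lower}
$\tE\norm{r_n}^2\to0$.
\end{lemma}

\begin{proof}
We first show that $\tE\norm{r_n}_2\to0$. Let $\varepsilon>0$, and choose
$\beta>0$ with $\norm{v-\beta G_{\alpha+\beta}v}_2<\varepsilon$. By
\eqref{ac}, and since $R_{\alpha+\beta}\le R_\alpha$, the measure
$m(dx)\,\beta R_{\alpha+\beta}(x,dy)$ has a density $k(x,y)$ with respect to
$m\times m$. For $c<\infty$ and $m(B)<\infty$ put
\[
Qf(x)=\one_B(x)\int_B\big(k(x,y)\wedge c\big)f(y)\,m(dy).
\]
As $c\uparrow\infty$ and $B\uparrow E$, $Qv$ increases to
$\beta G_{\alpha+\beta}v$. Fix $c$ and $B$ so that
$\norm{v-Qv}_2<\varepsilon$. Since $\alpha\norm{h_j}_2^2\le\chi_n$, the
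Schwarz inequality gives
\[
0\le Qh_j\le\delta_n\one_B,\qquad\text{where }
\delta_n=c\sqrt{m(B)\chi_n/\alpha}\to0 .
\]
If $f$ is excessive then $Qf\le\beta G_{\alpha+\beta}f\le f$. Thus
$v_n-h_j\ge Q(v_n-h_j)\ge Qv_n-\delta_n\one_B$ for every $j$, and so, $m$-a.e.,
\[
0\le r_n\le|v-Qv|+|Qv-Q\bar v_n|+|Q\bar v_n-Qv_n|+\delta_n\one_B .
\]
The operator $Q$ is Hilbert--Schmidt, hence compact, and $\bar v_n\to v$
weakly in $L^2(m)$. So $\norm{Qv-Q\bar v_n}_2\to0$. By pairwise independence,
\[
\tE\norm{Qv_n-Q\bar v_n}_2^2\le\sum_j\tE\norm{Qh_j}_2^2
\le\delta_n\,(\one_B,Q\bar v_n)\to0 .
\]
Hence $\limsup_n\tE\norm{r_n}_2\le\varepsilon$, and $\varepsilon$ was
arbitrary.

Now we pass to the energy norm. Since $s_n$ is excessive and $r_n\ge0$, we
have $\Ea(s_n,r_n)\ge0$, that is,
\[
\norm{r_n}^2\le\Ea(v,r_n).
\]
In particular $\norm{r_n}\le K\norm v$. For any $g\in L^2(m)$ it follows that
\[
\norm{r_n}^2\le(g,r_n)+\Ea(v-\Ga g,r_n)
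\le\norm g_2\norm{r_n}_2+K^2\norm v\,\norm{v-\Ga g}.
\]
Take expectations and let $n\to\infty$. By (D1), $\norm{v-\Ga g}$ can be made
as small as we please.
\end{proof}

\begin{lemma}\label{upper}
If \eqref{pv} holds then $\tE\norm{q_n}^2\to0$.
\end{lemma}

\begin{proof}
By (D2), $\Ea(p_n-q_n,q_n)\ge0$. Also $\Ea(s_n,q_n)\ge0$, since $s_n$ is
excessive. Therefore
\[
\norm{q_n}^2\le\Ea(p_n,q_n)\le\Ea(v_n,q_n)=\sum_i\int q_n\,d\gamma^n_i .
\]
On $\Lambda_i(n)$ we have $q_n=p_n-h_i=\sum_{j\ne i}h_j-v+r_n$ q.e. Hence
\[
\norm{q_n}^2\le\sum_{i\ne j}\Ea(h_i,h_j)-\Ea(v_n,v)+\Ea(v_n,r_n).
\]
By \eqref{moments} and the Schwarz inequality,
\[
\tE\norm{q_n}^2\le I_n-\Ea(\bar v_n,v)
+K\big(\bar\gamma^n(E)+I_n\big)^{1/2}\big(\tE\norm{r_n}^2\big)^{1/2}.
\]
The last term tends to zero by \eqref{small}, \eqref{pv} and
Lemma~\ref{lower}. Since $\Ea(\bar v_n,v)\to\Ea(v,v)=\int\Ga\eta\,d\eta$,
condition \eqref{pv} finishes the proof.
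\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose first that $\pi$ has finite energy. Fix $\Gamma$, $t$ and
$\varepsilon$, and let $\mu$ be the nonrandom measure given by
Theorem~\ref{criterion}. Apply that theorem to $\Lambda(n)$ and $\gamma^n$,
for each realization of the holes. By \eqref{wn}, $(1-w_n)^+\le r_n$ and
$(1-w_n)^-\le q_n$ q.e.\ on $\Lambda(n)$. So \eqref{uniform} gives
\begin{align*}
\Phi(\tau_n)^+&\le\varepsilon+\int|w_n|\,d\mu+e^{\alpha t}C_\pi\norm{r_n},\\
\Phi(\tau_n)^-&\le\varepsilon+\int|w_n|\,d\mu+e^{\alpha t}C_\pi\norm{q_n}.
\end{align*}
By \eqref{wn}, the weak convergence of $\bar v_n$, and Lemma~\ref{lower},
\[
\tE\int|w_n|\,d\mu\le\Ea(\Ga\mu,\bar v_n-v)+2K\norm{\Ga\mu}\,\tE\norm{r_n}\to0 .
\]
Since $\varepsilon$ is arbitrary, Lemma~\ref{lower} gives
$\tE[\Phi(\tau_n)^+]\to0$, which is \eqref{onesided}. Under \eqref{pv},
Lemma~\ref{upper} gives $\tE[\Phi(\tau_n)^-]\to0$ as well.

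Now let $\pi$ be any smooth probability measure. By (D6) there are sets $F$,
with $\pi(E\setminus F)$ arbitrarily small, such that $\pi(\,\cdot\mid F)$ has
finite energy. Replacing $\pi$ by $\pi(\,\cdot\mid F)$ changes $\Phi(\tau_n)$
by at most $2\pi(E\setminus F)$. Hence both limits hold for $\pi$, and
Lemma~\ref{test} completes the proof.
\end{proof}

\section{An example with jumps}\label{example}

The calculation made for Brownian motion in Corollary~2.2 and Lemma~8.2 of
\cite{BN} can now be applied to an isotropic stable process on $\mathbb R^d$,
$d\ge2$, with $m$ equal to Lebesgue measure. Condition \eqref{ac} holds
because there is a transition density. Let $L_n$ be compact sets shrinking to
the origin, with equilibrium measures $\psi_n$, and suppose that
$\kappa_n\to\infty$ and $\kappa_n\psi_n(\mathbb R^d)\to c<\infty$. Let
$\Lambda_j(n)=x_j+L_n$, where the points $x_j$ are independent with a common
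law $\nu$ of finite energy. Then \eqref{small} holds. Translations act
isometrically and strongly continuously on $D(\cE)$, so
\[
\Ga\bar\gamma^n=\kappa_n\int(\Ga\nu)(\cdot-y)\,\psi_n(dy)\to c\,\Ga\nu
\]
in norm. Hence $I_n=(1-1/\kappa_n)\norm{\Ga\bar\gamma^n}^2\to\norm{c\,\Ga\nu}^2$,
and Theorem~\ref{mainthm} applies with $\eta=c\nu$.

\section{Dirichlet form properties}\label{forms}

The following facts hold for every quasi-regular Dirichlet form. Numbers
beginning with a Roman numeral refer to \cite{MR}.

\begin{description}
\item[(D1)] $D(\cE)$ is separable, its elements have quasi-continuous
versions, and an inequality which holds $m$-a.e.\ between such versions holds
q.e.\ (IV.3.3). The resolvent $(G_\beta)$ is strongly continuous on $L^2(m)$,
and $\Ga(L^2(m))$ is dense in $D(\cE)$ (I.2.8, I.2.13). For $f\in L^2(m)$,
$R_\beta f=G_\beta f$ $m$-a.e.\ (IV.2.8, IV.2.9). If $\pi$ is smooth, then
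$\bP_\pi$-almost surely $X$ never visits a given exceptional set (IV.5.30).

\item[(D2)] If $f\in D(\cE)$, then $|f|$ and $f\wedge1$ belong to $D(\cE)$,
$\norm{\,|f|\,}\le\norm f$, and $\Ea\big(f\wedge1,(f-1)^+\big)\ge0$
(Section~I.4).

\item[(D3)] Call $f\in D(\cE)$ \emph{excessive} if
$\beta G_{\alpha+\beta}f\le f$ for all $\beta>0$. This implies $f\ge0$, and it
holds if and only if $\Ea(f,g)\ge0$ for all nonnegative $g\in D(\cE)$
(III.1.2). Consequently potentials of measures are excessive, and so are
finite sums and finite minima of excessive elements.

\item[(D4)] For $f\in D(\cE)$ there is an excessive $g\in D(\cE)$, the reduced
function of $f$ on $E$, with $g\ge f$ and $\Ea(g,g)\le\Ea(g,f)$ (III.1.5).
Thus $\norm g\le K\norm f$. Every excessive element of $D(\cE)$ is the
potential of a measure of finite energy (VI.2.1).

\item[(D5)] A measure $\nu$ of finite energy is the Revuz measure of a
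positive continuous additive functional $A^\nu$ (VI.2.4). For bounded Borel
$f\ge0$,
\[
\bE_x\Big[\int_0^\infty e^{-\alpha s}f(X_s)\,dA^\nu_s\Big]=\Ga(f\nu)(x)
\quad\text{for q.e.\ }x
\]
(Proposition~A.7 and Theorem~A.8 of \cite{MMS}; see also Section~2.3 of
\cite{KR}). Taking $f=\one_{E\setminus\Lambda}$ shows that if $\nu$ is carried
by $\Lambda$, then $dA^\nu$ is carried by $\{s:X_s\in\Lambda\}$.

\item[(D6)] If $\pi$ is a smooth probability measure and $\varepsilon>0$,
there is a Borel set $F$ such that $\pi(E\setminus F)<\varepsilon$ and
$\one_F\pi$ has finite energy. This statement involves only the symmetric part
of $\cE$. It is Theorem~2.2.4 of \cite{FOT}, carried to quasi-regular forms by
the transfer method of Chapter~VI.
\end{description}

\begin{lemma}\label{stopped}
Let $\pi$ be a probability measure of finite energy, let $\nu$ be a measure of
finite energy, and let $S$ be a stopping time. Then
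$\int_0^\infty e^{-\alpha s}dA^\nu_s$ is $\bP_\pi$-integrable, $\pi_S$ has
finite energy, and \eqref{markov} and \eqref{uniform} hold, with
$C_\pi=K^2\norm{\Ga\pi}$.
\end{lemma}

\begin{proof}
By (D5) the integral has expectation $\int\Ga\nu\,d\pi<\infty$. By (D1),
$\pi_S$ vanishes on exceptional sets. So \eqref{markov} follows from (D5) and
the strong Markov property. Given $f\in D(\cE)$, use (D2) and (D4) to find a
potential $g\ge|f|$ with $\norm g\le K\norm f$. By \eqref{markov},
\[
\int|f|\,d\pi_S\le\int g\,d\pi_S\le\int g\,d\pi=\Ea(\Ga\pi,g)
\le K^2\norm{\Ga\pi}\,\norm f .
\]
This is \eqref{uniform}, and it shows that $\pi_S$ has finite energy.
\end{proof}

\end{document}
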